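\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{theorem}[lemma]{\bf Theorem}
\newtheorem{proposition}[lemma]{\bf Proposition}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\cf}{\operatorname{cf}}

\begin{document}
\title[A Question of Jo\'o from 2019]{A ``Wide Open'' Question of Jo\'o from 2019: Every Rooted Digraph Has a Large Edge-Flame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every rooted digraph, of any cardinality, has a spanning subdigraph in which the edges entering each non-root vertex are covered by edge-disjoint paths from the root that are orthogonal to a cut of the original digraph. This extends a 1973 theorem of Lov\'asz and answers a question of Jo\'o that was open even for countable digraphs.
\end{abstract}

\maketitle
\parskip=2mm

In 1973, Lov\'asz showed that edges can be deleted from a finite rooted digraph, without lowering the edge-connectivity from the root to any vertex, until every in-degree equals that connectivity \cite[Theorem 2]{Lov}. Equalities of infinite cardinals say little, so Jo\'o proposed a structural form of this statement, modelled on the Erd\H{o}s--Menger theorem of Aharoni and Berger \cite{AB}. He proved its analogue for internally disjoint paths in countable digraphs \cite{Joo}. That analogue was strengthened by Erde, Gollin, and Jo\'o \cite{EGJ} and carried to size $\aleph_1$ by Gut and Jo\'o \cite{GJ}. Lov\'asz's own theorem concerns edge-disjoint paths, and Jo\'o asked whether it holds for every rooted digraph \cite[Question 4.4]{Joo}. Gut and Jo\'o described this problem as ``wide open even in the countable case'' \cite[\S1]{GJ}. Jo\'o and Tao recently solved it for acyclic digraphs with no backward-infinite path \cite{JT}, and Jank\'o and Jo\'o showed that infinite flames can be built one edge at a time \cite{JJ}.

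Theorem 14 below answers Jo\'o's question with no restriction on the digraph.

The starting point is the device Farley used to match points to hyperplanes in geometric lattices of singular cardinality \cite[Proposition 10]{Far}, which descends from \cite{ANS}. One takes the small set that a partial solution misses, closes it up in $\omega$ steps, solves the problem on the closure, and keeps the old solution outside. We do this for paths in Lemma 7. It lets us justify deletions by path systems that visit each vertex only a few times, so that many such systems can be preserved at once.

Our notation is adapted from \cite{Joo}. Digraphs may have parallel edges. A {\sl rooted digraph} $D$ has vertex set $V$ and a root $r$ that no edge enters. Subdigraphs are spanning, unless stated otherwise, and are identified with their edge sets. The set of edges entering $X\subseteq V$ from outside is $\inn_D(X)$. To {\sl contract} a set is to identify its vertices; edges that then enter the root are discarded.

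Paths are finite and directed. A walk obtained by gluing paths is tacitly shortened to a path. A {\sl linkage} is a set of edge-disjoint paths, and it {\sl covers} the edges on those paths. A set $I\subseteq\inn_D(w)$ is {\sl linkable from} $Z$ if a linkage from $Z$ to $w$ covers it; {\sl linkable} means linkable from $r$. If $P$ is a linkage, $D_P$ is $D$ with the edges of $P$ reversed. To {\sl switch} along a path of $D_P$ is to add its unreversed edges to $P$, remove its reversed ones, and regroup the finitely many affected edges into paths, discarding cycles.

Let $w\in X\subseteq V-r$. A linkage from $r$ to $w$ is {\sl orthogonal} to $X$ in $D$ if it covers $\inn_D(X)$ and each of its paths has exactly one edge there. A subdigraph is {\sl large} if, for every $w\ne r$, it contains a linkage from $r$ to $w$ that is orthogonal in $D$ to some set. It is an {\sl edge-flame} if, for every $w\neq r$, the set of its edges entering $w$ is linkable in it.

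We quote two theorems, in the form obtained by passing to the line digraph.

\begin{theorem}{\rm (Aharoni and Berger \cite[Theorem 1.6]{AB})} For every $w\ne r$, some linkage from $r$ to $w$ is orthogonal to some set.\qed
\end{theorem}

Hence there is a largest cardinality $\lambda_D(w)$ of a linkage from $r$ to $w$, and it is the least value of $|\inn_D(X)|$ with $w\in X\subseteq V-r$. In particular, a finite $I\subseteq\inn_D(w)$ is linkable if and only if
\begin{equation}\label{hall}
|\{e\in I:\text{the tail of $e$ is in }X\}|\le|\inn_{D-w}(X)|\quad\text{for all }X\subseteq V\setminus\{r,w\}.
\end{equation}

\begin{theorem}{\rm (Pym \cite{Pym})} Let $w\in X\subseteq V-r$. Let $P$ and $Q$ be linkages whose paths begin with an edge entering $X$, stay in $X$, and end at $w$. Then there is such a linkage, using only edges of $P$ and $Q$, whose first edges include those of $P$ and whose last edges include those of $Q$.\qed
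\end{theorem}

Let $A\subseteq B\subseteq V-r$. A {\sl drain} of $B$ into $A$ is a linkage whose first edges are exactly the edges entering $B$, and whose paths end on first reaching $A$. These paths cannot leave $B$. For an infinite cardinal $\theta$, the drain is {\sl $\theta$-thin} if each vertex outside $A$ is entered by fewer than $\theta$ of its edges. A ($\theta$-thin) {\sl $w$-bubble} is a set with a ($\theta$-thin) drain into $\{w\}$. A subdigraph $L\subseteq D$ is ($\theta$-thinly) {\sl justified} in $D$ if, for every edge of $D\setminus L$ from $u$ to $x$, some ($\theta$-thin) $x$-bubble of $L$ contains $u$.

Bubbles are Jo\'o's. Lemmas 3, 4, and 6 are edge versions of lemmas in \cite{Joo}, with thinness added.

\begin{lemma} Let $X\subseteq V-r$, and let $\mathcal B$ be a family of pairs $(A,B)$ such that $B$ has a $\theta$-thin drain into $A$. Let $Y$ be the smallest superset of $X$ that contains $B$ whenever $(A,B)\in\mathcal B$ and $A\subseteq Y$. Then $Y$ has a $\theta$-thin drain into $X$.
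\end{lemma}

\begin{proof} Write $Y$ as the union of a continuous sequence with $X_0=X$ and $X_{\alpha+1}=X_\alpha\cup B$, where $(A,B)\in\mathcal B$ and $A\subseteq X_\alpha$. We construct drains of the $X_\alpha$ into $X$. An edge entering both $X_\alpha$ and $X_{\alpha+1}$ keeps its path. Any other edge entering $X_{\alpha+1}$ enters $B$. Follow its path in the drain of $B$ up to the first edge $g$ entering $X_\alpha$, and continue along the old path of $g$. That path is available because the tail of $g$ is in $B$.

At a limit, an edge entering the union enters $X_\alpha$ for all large $\alpha$, so its path has stabilized. All edges used to enter a vertex of $X_{\alpha+1}\setminus X_\alpha$ come from the drain of $B$, which gives thinness.
\end{proof}

Drains can be concatenated. Thus every subset of $V-r$ containing $w$ contains a largest $\theta$-thin $w$-bubble and, taking $\theta$ large, a largest $w$-bubble.

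\begin{lemma} Let $I\subseteq\inn_L(w)$ be linkable in $L$, and let $B$ be the largest $w$-bubble of $L$.

{\rm (a)} Some linkage from $r$ to $w$ is orthogonal to $B$ in $L$ and covers $I$.

{\rm (b)} If $|I|<\theta$, every $\theta$-thin $w$-bubble has a $\theta$-thin drain covering $I$.

{\rm (c)} If $L$ is justified in $D$, then $\inn_D(B)=\inn_L(B)$. Hence $L$ is large and $\lambda_L=\lambda_D$.
\end{lemma}

\begin{proof} Contract $B$ and apply Theorem 1. The resulting set drains into $B$, so it is $B$. Hence a linkage from $r$, running outside $B$, ends with the edges of $\inn_L(B)$. Now (a) and (b) follow by applying Theorem 2 to a drain and to the final segments of a linkage for $I$. If an edge of $D\setminus L$ entered $B$, Lemma 3 would enlarge $B$. This proves (c).
\end{proof}

\begin{lemma} Let $L$ be $\kappa$-thinly justified in $D$, and let $\lambda_D(w)\ge\kappa$. If $X\subseteq V\setminus\{r,w\}$ and $|\inn_{L-w}(X)|<\kappa$, then there is $Y$ with $X\subseteq Y\subseteq V\setminus\{r,w\}$ and $|\inn_{D-w}(Y)|\le|\inn_{L-w}(X)|$.
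\end{lemma}

\begin{proof} Let $Z=\{x\ne r,w:\lambda_{L-w}(x)<\kappa\}\supseteq X$. Let $B$ be a $\kappa$-thin $x$-bubble of $L$ with $x\in Z$. We claim that $B\subseteq Z$. Otherwise $B$ contains a vertex, possibly $w$, that is reached in $L$ by $\kappa$ edge-disjoint paths from $r$ with no inner vertex $w$. Stop these paths on entering $B$ and continue them along the drain. Fewer than $\kappa$ of them meet $w$, contradicting $x\in Z$.

Close $X$ under all $\kappa$-thin bubbles of $L$, as in Lemma 3. The resulting set $Y$ lies in $Z$, and no edge of $D\setminus L$ enters it. Its drain into $X$ maps $\inn_{L-w}(Y)$ injectively into $\inn_{L-w}(X)$.
\end{proof}

\begin{lemma} Let $G$ be a rooted digraph and $H\subseteq V-r$. Let $K$ be a union of paths from $r$ with at most one edge entering each vertex of $H$. There is $G_0$ with $K\subseteq G_0\subseteq G$, omitting only edges that enter $H$, such that

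{\rm (a)} for $w\in H$, every finite subset of $\inn_{G_0}(w)$ is linkable in $G_0$;

{\rm (b)} every subdigraph justified in $G_0$ is justified in $G$.
\end{lemma}

Here and below, an edge ``enters $H$'' if its head is in $H$.

\begin{proof} Start with $K$ and all edges not entering $H$, and extend to a maximal $G_0$ satisfying (a). Let $e\in G\setminus G_0$ go from $u$ to $w$. By maximality, $I+e$ is not linkable in $G_0+e$ for some finite $I\subseteq\inn_{G_0}(w)$. By (\ref{hall}), some set $X\ni u$ gives equality in (\ref{hall}) for $I$. So $\inn_{G_0-w}(X)$ is finite, and its edges begin edge-disjoint paths to $w$ inside $X+w$.

Let $F$ be justified in $G_0$, and let $B$ be its largest $w$-bubble. Let $A$ be the finite set of edges of $G_0$ that enter $X\cup B$ at a vertex of $X\setminus B$. Their paths enter $B$ by $|A|$ distinct edges with tails in $X\setminus B$. By Lemma 4, the latter edges end edge-disjoint paths of $F$ that come from $r$ and run outside $B$. Each of these $|A|$ paths uses an edge of $A$, so each uses exactly one. Hence $X\cup B$ drains into $B$ in $F$, and $u\in B$.
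\end{proof}

Next comes the closure argument.

\begin{lemma} Let $\nu$ be infinite. Let $Q$ be a linkage from $r$ to $t$ covering all but at most $\nu$ of the edges leaving $r$. Then some linkage from $r$ to $t$ is orthogonal to a set and has all but at most $\nu$ of its paths in $Q$.
\end{lemma}

\begin{proof} Ignore the edges of $D$ and of $D_Q$ that leave $t$ or enter $r$. Call a pair $(u,z)$ {\sl rich} if $D_Q$ has $\nu^+$ edge-disjoint paths from $u$ to $z$. No rich pair starts at $r$. By closing up in $\omega$ steps, choose a non-spanning subdigraph $M$ of size at most $\nu$ such that:
\begin{itemize}
\item $M$ contains $r$, $t$, and the uncovered edges leaving $r$;
\item $M$ contains each path of $Q$ with which it shares an edge;
\item if a pair $(u,z)$ of distinct vertices of $M$ is not rich, then $M$ contains an edge of every $u$--$z$ path of $D_Q$.
\end{itemize}
Add to $M$ a bundle of $\nu^+$ new parallel edges for each rich pair in $M$. Theorem 1 gives a linkage $P_0$ orthogonal to a set $Z$ in this digraph. Since $|P_0|\le\nu$, no new edge enters $Z$.

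Let $X$ be the set of vertices from which $Z$ can be reached in $D_Q$ without edges of $M$. Then $X\cap V(M)=Z$. The paths of $Q$ outside $M$ cover $\inn_D(X)\setminus M$, and none of them leaves $X$.

Replace the new edges on $P_0$, one at a time, by paths of $D_Q$ with the same ends and no edge in $M$. Choose these paths edge-disjoint, and so that no path of $Q$ shares edges with two of them. None of them enters $X$. None leaves $X$, since $P_0$ does not leave $Z$.

For $p\in P_0$, take the edges of $p$ in $M$ and the finitely many paths of $Q$ that share edges with its replacement paths, and switch along the replacement paths. The result is a finite edge set in which in-degree equals out-degree except at $r$ and $t$. It splits into $r$--$t$ paths and cycles. These sets are disjoint for distinct $p$. Together with the untouched paths of $Q$ outside $M$, they cover $\inn_D(X)$ and contain no edge leaving $X$. Discarding the cycles gives the required linkage.
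\end{proof}

We now show that thin bubbles are the only obstacle to linking a set of bounded size. The countable case adapts the method of linking one point safely in \cite[\S6]{AB}.

\begin{proposition} If $\{b\}$ is the only $\omega$-thin $b$-bubble of $D$, then every countable subset of $\inn_D(b)$ is linkable.
\end{proposition}

\begin{proof} Delete the edges leaving $b$. In this proof, bubbles are $b$-bubbles and ``thin'' means $\omega$-thin. Call a digraph {\sl free} if every thin drain of a bubble covers all the edges entering $b$. The given digraph is free. It suffices to prove that, if $D$ is free and $e\in\inn_D(b)$, then deleting the edges of some path from $r$ ending with $e$ leaves a free digraph.

{\it Claim. In a free digraph, let $b\in X\subseteq V-r$ and let $f$ enter $X$. If $X$ has a thin drain into $\{b\}$ after $f$ is deleted, and this drain misses some edge entering $b$, then $X$ is a thin bubble.}

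{\it Proof of claim.} If $f$ enters $b$, add it to the drain. Otherwise reverse the edges of the drain, and let $Z$ be the set of vertices reachable from the head of $f$ within $X-b$. If an unused edge goes from $Z$ to $b$, switch along the resulting path from $f$ to $b$. If not, every edge entering $X\setminus Z$ is used and no used edge leaves it. The final segments then form a thin drain of $X\setminus Z$ that misses an edge entering $b$, a contradiction. This proves the claim.

Let $u$ be the tail of $e$. No thin bubble of $D-e$ contains $u$, since its drain would miss $e$ in $D$. It follows that $D-e$ is free. Take a maximal set $J$ of edges, none entering $b$, such that both ends of each edge of $J$ reach $u$ within $J$, and $D-e-Z$ is free for all finite $Z\subseteq J$. Let $V_J$ consist of $u$ and the ends of the edges of $J$. We are done if $r\in V_J$, so suppose not.

For finite $Z\subseteq J$, let $X_Z$ be the largest thin bubble of $D-e-Z$. Then $X_Z\subseteq X_{Z+g}$ for $g\in J$. Indeed, discard the path of the drain through $g$, if there is one, and apply the claim in $D-e-Z-g$ unless $g$ was its first edge.

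Let $N$ be the set of vertices of $V_J$ lying in no $X_Z$. Every edge $g$ with head in $N$ belongs to $J$. For otherwise some $D-e-Z-g$ has a thin bubble with a drain that misses an edge entering $b$. As $D-e-Z$ is free, $g$ enters this bubble, and the claim puts the head of $g$ in $X_Z$.

Let $s\in V_J\setminus N$. Choose finite sets $Z_0\subseteq Z_1\subseteq\cdots$ in $J$ such that $s\in X_{Z_0}$, and such that the tail of each edge of $Z_n$ lies in $N\cup X_{Z_{n+1}}$. Follow a thin drain of $X_{Z_{n+1}}$ until it enters $X_{Z_n}$, and continue along the drain already constructed for $X_{Z_n}$. In the limit we obtain a thin linkage to $b$ from all edges of $D-e$ that enter $\bigcup_nX_{Z_n}$, except those in $\bigcup_nZ_n$. The exceptions have their tails in $N$. So $\bigcup_nX_{Z_n}$ is a thin bubble in the digraph obtained from $D-e$ by deleting all edges with tail in $N$.

By Lemma 3, that digraph has a thin bubble $X\supseteq V_J\setminus N$. Every edge with head in $N$ has its tail in $V_J$. Hence $X\cup N$ is a thin bubble of $D-e$ containing $u$, a contradiction.
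\end{proof}

For uncountable $\theta$ we need a conclusion that can be used piece by piece. A {\sl $\theta$-scaffold} for $I\subseteq\inn_D(w)$ consists of a subdigraph $\Sigma$ in which at most $\theta$ edges enter each vertex other than $w$, a partition of the edges of $D$ into finite {\sl blocks}, and a set $\Gamma(e)$ of at most $\theta$ edges for each edge $e$. It must have the following property:
\begin{quote}
If $A\subseteq M$ are unions of blocks, $|A|<\theta$, $|M|\le\theta$, and $\Gamma(e)\subseteq M$ for all $e\in M$, then $I\cap(M\setminus A)$ is linkable in $\Sigma\cap(M\setminus A)$.
\end{quote}
Taking $A=\emptyset$ shows that every subset of $I$ of size at most $\theta$ is then linkable.

\begin{proposition} Let $\theta$ be uncountable. If $\{b\}$ is the only $\theta$-thin $b$-bubble of $D$, then $\inn_D(b)$ has a $\theta$-scaffold.
\end{proposition}

\begin{proof} Delete the edges leaving $b$. Consider the pairs $(Y,L)$ in which $Y\subseteq V\setminus\{r,b\}$, the subdigraph $L$ omits only edges entering $Y$, and every $y\in Y$ satisfies two conditions:
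\begin{itemize}
\item $|\inn_L(y)|<\theta$;
\item some set $X_y$ contains the tails of the omitted edges entering $y$, and has a drain into $\{b,y\}$ in $L$ whose edges all have their heads in $Y+b$.
\end{itemize}
Extend such a pair by enlarging $Y$ and deleting only edges that enter the new vertices. This preserves the old drains, so Zorn's lemma gives a maximal pair $(Y,L)$. Let $W=V\setminus(Y+b)$.

A $\theta$-thin $b$-bubble of $L$, closed under the pairs $(\{b,y\},X_y)$, becomes a $\theta$-thin bubble that no omitted edge enters. So $\{b\}$ is also the only $\theta$-thin $b$-bubble of $L$. Every $b$-bubble of $L$ inside $Y+b$ is $\theta$-thin. Contracting $W$ and using Lemma 4(a), we get a linkage $Q$ from $W$ to $b$ that covers $\inn(b)$.

A {\sl feeder} for $y$ from $Z\subseteq W$ is a countable set $\Phi\subseteq L$ with two properties. It contains each path of $Q$ with which it shares an edge. It also contains a linkage made of paths from $W$ to $b$ covering $\inn(b)\cap\Phi$, together with one path from $Z$ to $y$. Start with $Z=\{r\}$, and keep adding vertices of $W$ that have $\theta$ disjoint feeders from the current set, for as long as possible. Let $Z$ be the final set.

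{\it Claim. $Z=W$.}

{\it Proof of claim.} Let $X$ be the largest $b$-bubble of $L$ disjoint from $Z$. Contract $Z$ and take a linkage $P_0$ from $Z$ orthogonal to $X$. Give each path of $Q$ lying inside $X$ a temporary first edge from $r$, and shorten the other paths of $Q$ to their last entry into $X$. Apply Theorem 2 to these paths and the final segments of $P_0$. Then remove the temporary edges and restore the initial segments of $P_0$. We get a linkage $P$ from $W$ that covers $\inn(b)$, in which every edge of $\inn_L(X)$ lies on a path from $Z$.

Partition $L$ into {\sl classes}, the minimal non-empty sets that contain each path of $P\cup Q$ with which they share an edge. Classes are countable. Suppose $y\in W\setminus Z$ lies on $\theta$ paths of $P$ from $Z$. These paths occupy $\theta$ classes, which we group into $\theta$ countably infinite families. In one family, let $p_0,p_1,\dots$ be distinct such paths. Replace $p_i$ by the part of $p_{i+1}$ before $y$ followed by the part of $p_i$ after $y$. This frees the part of $p_0$ before $y$, so the union of the family is a feeder. This contradicts $y\notin Z$.

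The paths of $P$ from $Z$ therefore give a $\theta$-thin drain of $X$, and $X=\{b\}$. Thus all paths of $P$ start in $Z$, and each vertex outside $Z+b$ lies on fewer than $\theta$ of them.

Now suppose $y\in W\setminus Z$. No edge of $L_P$ enters $b$. If $L_P$ had $\theta$ edge-disjoint paths from $Z$ to $y$, we could choose $\theta$ of them so that no class meets two. Switching along each would give $\theta$ disjoint feeders. Hence there are an infinite $\nu<\theta$ and a set $X'\supseteq\{b,y\}$, disjoint from $Z$, that at most $\nu$ edges of $L_P$ enter. Let $P'$ consist of the paths of $P$ taken from their last entry into $X'$. Then $P'$ covers all but at most $\nu$ edges of $\inn_L(X')$.

We treat the vertices of $X'\cap W$ in batches, never deleting an edge of $P'$. Let $z$ be untreated. In the current digraph, contract $V\setminus X'$ to the root and $\{b,z\}$ to one vertex, and stop the paths of $P'$ at $z$ if they meet it. Lemma 7 gives a set $X_z\subseteq X'$ with a drain into $\{b,z\}$ that uses at most $\nu$ edges outside $P'$. Do the same for the untreated heads in $X'\cap W$ of those edges, and repeat $\omega$ times. This defines a batch of at most $\nu$ vertices. Delete every edge entering the batch that lies neither on $P'$ nor on one of the drains of the batch.

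Each vertex of the batch retains fewer than $\theta$ entering edges. Later batches do not damage these drains. When all of $X'\cap W$ has been treated, we have a proper extension of $(Y,L)$. This contradiction proves the claim.

So $W$ is well-ordered in such a way that each $y\in W-r$ has $\theta$ disjoint feeders from its predecessors. Fix these feeders. By repeatedly taking closures, split $W-r$ into a well-ordered sequence of parts of size at most $\theta$, so that the feeders of a vertex meet no later part. Reorder $W$, with $r$ first, by parts and then by the old order.

In each feeder for $y$, shorten every path to $b$ so that it starts at its last vertex in $W$. Shorten the path to $y$ so that it starts at its last vertex in an earlier part, if it has one. This path still starts at a predecessor of $y$. The edges now used have their heads in $Y+b$ or in the part of $y$. Let $\Sigma$ consist of all these edges and those of $Q$. At most $\theta$ of them enter any vertex other than $b$. Take the paths of $Q$ as blocks, and all other edges as singleton blocks. Let $\Gamma(e)$ be the union of the feeders for the tail of $e$ if that tail is in $W-r$, and let it be empty otherwise.

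Given $A$ and $M$, start with the paths of $Q$ in $M\setminus A$, and treat their last edges in a sequence of length at most $\theta$. Suppose the current path $q$ for the edge under treatment starts at $y\ne r$. Choose a feeder for $y$ disjoint from $A$, from $q$, and from all feeders and finished paths used so far. This excludes fewer than $\theta$ edges. Replace the paths of $Q$ in that feeder by its own paths to $b$, and put its path to $y$ in front of $q$. The starting vertex of $q$ has decreased, so after finitely many repetitions it is $r$, and $q$ is finished. The path for an edge changes at most once before its turn and never afterwards. We end with the required linkage.
\end{proof}

We can now start deleting edges. Until the end of Proposition 13, we fix the following data:
\begin{itemize}
\item an infinite cardinal $\kappa$ and a rooted digraph $G$ with at most $\kappa$ edges;
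\item a set $H$ of vertices $w$ such that $\lambda_G(w)=\kappa$ and every finite subset of $\inn_G(w)$ is linkable;
\item a set $K$ of edges, at most one of which enters each vertex of $H$.
\end{itemize}
A {\sl solution} is a justified subdigraph $F\supseteq K$ of $G$, omitting only edges that enter $H$, in which $\inn_F(w)$ is linkable for every $w\in H$.

For $w\in H$ and $y\ne r,w$, put $\ell(w,y)=\lambda_{G-w}(y)$. For infinite $\theta$, put
$$X_w^\theta=\{w\}\cup\{y:\ell(w,y)<\theta\},$$
so that $X_w^{\kappa^+}=V-r$. We record three facts.

(F1) {\it If $x\in H\cap X_w^\theta$, then $X_x^\theta\subseteq X_w^\theta$.} Indeed, let $x\neq w$ and $y\in X^\theta_x\setminus\{x,w\}$. In a linkage from $r$ to $y$ in $G-w$, fewer than $\theta$ paths meet $x$ and fewer than $\theta$ avoid it.

(F2) {\it A linkage from $V\setminus X_w^\theta$ to $w$ has at most $\ell(w,y)$ paths through any $y\in X_w^\theta-w$.} Indeed, some set containing $y$ is entered by just $\ell(w,y)$ edges of $G-w$, and this set lies in $X_w^\theta$.

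(F3) {\it Let $\kappa>\omega$ and $y\in H$. For each $\nu<\kappa$, only finitely many $w\in H$ have $\ell(w,y)\le\nu$. Also, $\ell(w,y)<\kappa$ implies $\ell(y,w)=\kappa$.} To see this, fix $\kappa$ edge-disjoint paths from $r$ to $y$. Each such $w$ is missed by at most $\nu$ of them, so infinitely many would lie on one path. For the second statement, take initial segments.

During the construction we keep a current subdigraph $L$, taking intersections at limits, and a growing set of {\sl protected} edges that are never deleted. For each $w\in H$ we keep a $w$-bubble $B_w$ of $L$, with a $\kappa$-thin drain $T_w$, that contains the tails of all deleted edges entering $w$. At the start, $L=G$, the protected set is $K$, and $B_w=\{w\}$. By Lemma 5 and (\ref{hall}), at all times
\begin{equation}\label{keep}
\lambda_{L-w}(y)=\ell(w,y),\text{ and finite subsets of $\inn_L(w)$ are linkable in $L$.}
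\end{equation}

To {\sl trim} $w$ along a $\kappa$-thin drain $T$ of a $w$-bubble $B\supseteq B_w$ is to do three things. Delete the edges entering $w$ that are neither protected nor on $T$. Put $B_w=B$ and $T_w=T$. Protect the edges of $T$ that do not enter $w$. We use two special kinds of trimming.

{\sl Clearing $w$ at $\theta$}, where $\omega<\theta\le\kappa$. This requires that $B_w\subseteq X_w^\theta$, and that the protected edges entering $w$ be linkable in $L$ from $V\setminus X_w^\theta$. Contract $V\setminus X_w^\theta$. By Lemma 4(a), take a linkage $S$ that covers these protected edges and is orthogonal to the largest $w$-bubble $B$ inside $X_w^\theta$. Trim along its final segments, which form a $\theta$-thin drain of $B$ by (F2). Protect also the other edges of $S$ that do not enter $w$. Then
\begin{equation}\label{small}
\text{from now on, every $I\subseteq\inn_L(w)$ with $|I|<\theta$ is linkable in $L$.}
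\end{equation}
Indeed, the paths of $S$ ending in $I$ survive, and by (\ref{keep}) we can extend them back to $r$ one at a time.

{\sl Thinning $w$ at $\theta$ inside $X$}, where $\theta\le\kappa$. This requires that $B_w\subseteq X$, that $T_w$ be $\theta$-thin, and that the protected edges entering $w$ form a linkable set of size less than $\theta$. By Lemma 4(b), the largest $\theta$-thin $w$-bubble inside $X$ has a $\theta$-thin drain covering these edges. Trim along it.

After either operation, $T_w$ covers $\inn_L(w)$.

\begin{lemma} Fix $\theta\le\kappa$ and $\eta$. Suppose some vertices are trimmed in turn, once each, every such $w$ along a $\theta$-thin drain of the largest $\theta$-thin $w$-bubble inside $X_w^\eta$. Then the following hold at the end for each such $w$.

{\rm (a)} $B_w$ is still the largest $\theta$-thin $w$-bubble of $L$ inside $X_w^\eta$.

{\rm (b)} Any set of at most $\theta$ paths of $T_w$ extends backward to a linkage in $L$ from $V\setminus X_w^\eta$.

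{\rm (c)} If $\eta=\kappa^+$ and $\theta>\omega$, the set of last edges of $T_w$ has a $\theta$-scaffold in $L$.
\end{lemma}

\begin{proof} Take a $\theta$-thin $w$-bubble of $L$ inside $X_w^\eta$, and close it under the pairs $(\{x\},B_x)$ for the vertices $x$ just trimmed. By Lemma 3 and (F1), the result is a $\theta$-thin bubble inside $X_w^\eta$. No edge deleted in this sequence enters it. So it was already such a bubble at the turn of $w$, and it lies in $B_w$. This proves (a).

Now contract $V\setminus X_w^\eta$ to $r$ and $B_w$ to $b$. Propositions 8 and 9 apply and give (b). For (c), add $T_w$ to $\Sigma$, and merge each path of $T_w$ with the block of its first edge.
\end{proof}

Clearing and thinning both need the protected edges to be linkable. The next lemma arranges this.

\begin{lemma} Let $\kappa>\omega$, and assign to each $y\in H$ an uncountable cardinal $\tau(y)\le\kappa$. Assume that $\tau(w)\le\tau(y)$ whenever $\ell(w,y)<\kappa$. Assume also that, for each $y$, only finitely many $w\in H$ have $\ell(w,y)<\tau(y)$. Then there is a sequence of trimmings after which each $y\in H$ was last trimmed by clearing it at $\tau(y)$, and fewer than $\tau(y)$ protected edges enter $y$.
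\end{lemma}

\begin{proof} Let $\Lambda(y)$ be the finite set $\{\max(\ell(w,y),\omega):w\in H-y,\ \ell(w,y)<\tau(y)\}$. For the infinite cardinals $\nu\le\kappa$, in increasing order, perform three steps.
\begin{enumerate}
\item[(i)] If $\nu>\omega$, clear at $\nu$ each $y$ with $\nu\in\Lambda(y)$ or $\nu=\tau(y)$.
\item[(ii)] Thin at $\nu$, inside $X_y^{\nu^+}$, each $y$ with $\nu\in\Lambda(y)$.
\item[(iii)] Clear at $\nu^+$ each $y$ with $\nu\in\Lambda(y)$, in increasing order of the number $n(y)=|\{w\in H:y\in X_w^{\nu^+}\}|$. This number is finite by (F3).
\end{enumerate}
Each vertex is trimmed finitely often, so $B_w$ and $T_w$ are defined at limit stages. The sets $X_y^\theta$ used at $y$ increase. We check the remaining requirements.

An operation at $w$ protects an edge entering $y\in H-w$ only if $\ell(w,y)<\tau(w)$, and then $\ell(w,y)<\tau(y)$. So only finitely many operations ever protect edges entering $y$. Each protects at most $\ell(w,y)$ of them. This is (F2) for a clearing, and it follows from Lemma 10(b) and (F2) for a thinning. This gives the final bound.

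In step (i), every $w$ that has so far protected an edge entering $y$ has $\ell(w,y)<\nu$. If there is no such $w$, at most one protected edge enters $y$, and (\ref{keep}) applies. Otherwise let $\nu'$ be the largest member of $\Lambda(y)$ below $\nu$. At most $\nu'$ protected edges enter $y$, and $y$ has been cleared at $(\nu')^+$, so (\ref{small}) applies.

In step (ii), each of the finitely many relevant operations has protected fewer than $\nu$ edges entering $y$. These edges are linkable by (\ref{small}), or by (\ref{keep}) if $\nu=\omega$. The drain $T_y$ is $\nu$-thin by step (i), or is trivial if $\nu=\omega$.

In step (iii), at most $\nu$ protected edges enter $y$. At the end of step (ii), all subsets of $\inn_L(y)$ of that size were linkable from $V\setminus X_y^{\nu^+}$, by Lemma 10(b). By (F1) and (F3), every other vertex $x\in H\cap X_y^{\nu^+}$ has $n(x)>n(y)$. So no edge with head in $X_y^{\nu^+}$ has been deleted since step (ii), and those subsets are still linkable from outside.
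\end{proof}

\begin{proposition} If $\kappa$ is regular, there is a solution.
\end{proposition}

\begin{proof} If $\kappa>\omega$, first apply Lemma 11 with $\tau$ constantly $\kappa$. Its finiteness hypothesis follows from (F3), since countably many cardinals below $\kappa$ are bounded below $\kappa$.

List $H$ in order type at most $\kappa$, and thin each vertex in turn at $\kappa$ inside $V-r$. By regularity, fewer than $\kappa$ protected edges enter a vertex when its turn comes. They are linkable by (\ref{keep}) or (\ref{small}). The final $L$ is justified, and $T_w$ covers $\inn_L(w)$ for each $w\in H$. Lemma 10(b) shows that $L$ is a solution.
\end{proof}

For singular $\kappa$, the protected edges at a vertex could accumulate to $\kappa$ before its turn. We instead produce scaffolds at smaller regular cardinals and splice linkages along closed sets. The bookkeeping at singular stages is that of Shelah's compactness theorem \cite{She}.

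\begin{proposition} If $\kappa$ is singular, there is a solution.
\end{proposition}

\begin{proof} Let $(\kappa_j:j<\cf\kappa)$ be a continuous increasing sequence of cardinals with limit $\kappa$ and with $\kappa_0>\cf\kappa$. By (F3), we can write $H$ as an increasing union of sets $H_j$ with $|H_j|\le\kappa_j$, such that $y\in H_j$ and $\ell(w,y)<\kappa$ imply $w\in H_j$. Put $\tau(w)=\kappa_j^+$ for the least $j$ with $w\in H_j$, and apply Lemma 11.

Next perform one {\sl round} for each regular $\theta$ with $\kappa_0<\theta<\kappa$, in increasing order. Round $\theta$ treats in turn the vertices of $U_\theta=\{w\in H:\tau(w)\le\theta\}$. Note that $|U_\theta|<\theta$.
\begin{itemize}
\item If $\theta=\tau(w)$, thin $w$ at $\theta$ inside $V-r$.
\item If $\theta>\tau(w)$, let $B$ be the largest $\theta$-thin $w$-bubble. Take a $\theta$-thin drain of $B$ into $B_w$ by Lemma 3, continue it along $T_w$, and trim along the result.
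\end{itemize}
At the end of the round, call the current digraph $L_\theta$, and let $I_w^\theta$ be the set of last edges of $T_w$. For $w\in U_\theta$, Lemma 10(c) gives a $\theta$-scaffold for $I_w^\theta$, with subdigraph $\Sigma_w^\theta\subseteq L_\theta$. Protect those edges of $\Sigma_w^\theta$ whose heads are in $H\setminus U_\theta$.

At limits, take the unions of the bubbles $B_w$. Their drains converge as in Lemma 3: an edge that keeps entering $B_w$ keeps its path, and that path is never damaged.

Once a vertex $x$ belongs to $B_w$ in some round, later drains $T_w$ use no new edge entering $x$. The scaffolds protect fewer than $\tau(x)$ edges entering $x$, since $\tau(x)$ is a successor cardinal. Consequently, throughout round $\theta$ fewer than $\theta$ protected edges enter any $x\in U_\theta$. With (\ref{small}), this shows that the thinnings are possible. It also gives an infinite cardinal $\varepsilon(\theta)<\theta$ such that
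$$|\inn_{L_\theta}(w)\setminus I_w^\theta|\le\varepsilon(\theta)\quad\text{for all }w\in U_\theta.$$
Let $L_\infty$ be the digraph after all rounds.

Call a closed set of cardinals {\sl suitable} if its limit points are singular, and if each of its other members $\theta$, apart from the least, is regular and has $\varepsilon(\theta)\le\theta^-$. Here $\theta^-$ is the predecessor of $\theta$ in the set. For cardinals $\kappa_0\le\alpha\le\beta<\kappa$ there is a suitable set with minimum $\alpha$ and maximum $\beta$, by induction on $\beta$. If $\beta>\alpha$ is regular, go from $\alpha$ to $\max(\alpha,\varepsilon(\beta))$ and add $\beta$. If $\beta>\alpha$ is singular, concatenate suitable sets along a continuous cofinal sequence of length $\cf\beta$ that starts above $\alpha$ and $\cf\beta$; its limit terms are singular. Concatenating once more, we get a suitable $\Omega\subseteq[\kappa_0,\kappa]$ that contains every $\kappa_j$ and $\kappa_j^+$. Let $\Theta$ be the set of its members that have a predecessor in it.

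Let $F$ consist of $L_\infty$ and, for all $\theta\in\Theta$ and $w\in U_\theta$, the edges of $\Sigma_w^\theta$ that do not enter $w$. We show that $F$ is a solution.

If $x\in H$ lies in the final $B_w$, then $B_x\subseteq B_w$ after all sufficiently late rounds, by Lemmas 3 and 10(a). So no edge of $G\setminus L_\infty$ enters the final $B_w$. Thus $B_w$ is a bubble of $F$, and $F$ is justified.

Fix $w\in H$, and put $I=\inn_F(w)$ and $\tau=\tau(w)\in\Theta$. Scaffold edges from rounds before $\tau$ were protected at $w$, and those from other rounds lie in $L_\tau$. Hence $I\subseteq I_w^\tau$. For $\theta\in\Theta$ above $\tau$, an edge of $I\setminus L_\theta$ comes from a scaffold of a round at most $\theta^-$. Therefore
$$E_\theta:=I\setminus I_w^\theta\quad\text{has size at most }\theta^-.$$

Call the blocks of the $\theta$-scaffold of $w$ the $\theta$-blocks, and write $\Gamma_\theta$ for its function. Edges outside $L_\theta$ count as singleton blocks on which $\Gamma_\theta$ is empty. A set $M\subseteq G$ is {\sl good} if $\tau\le|M|\in\Omega$ and the following hold for all $\theta\in\Theta$ with $\theta\geq\tau$, where $E_\tau=\emptyset$:
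\begin{itemize}
\item if $\theta^-\le|M|$, then $M$ is a union of $\theta$-blocks and contains $E_\theta$;
\item if $\theta\le|M|$, then $\Gamma_\theta(e)\subseteq M$ for all $e\in M$.
\end{itemize}
For sets of size $\nu$, these are at most $\nu$ closure conditions, each adding at most $\nu$ edges at a time. So any subset of size at most $\nu$ of a good set $M$ lies in a good subset of $M$ of size $\nu$, provided $\nu\in\Omega$ and $\tau\le\nu\le|M|$. The set $G$ itself is good.

{\it Claim. If $A\subseteq M$ are good and $|A|<|M|$, then $I\cap(M\setminus A)$ is linkable in $F\cap(M\setminus A)$.}

{\it Proof of claim.} We use induction on $\nu=|M|$.

{\bf Case 1.} {\it $\nu\in\Theta$.} Choose a good $M'$ of size $\nu^-$ with $A\subseteq M'\subseteq M$, taking $M'=A$ if $|A|=\nu^-$. The induction hypothesis handles $M'\setminus A$. Since $E_\nu\subseteq M'$, the $\nu$-scaffold handles $M\setminus M'$; its paths that end in $I$ lie in $F$.

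{\bf Case 2.} {\it $\nu$ is a limit point of $\Omega$.} Then $\nu$ is singular. Take a continuous increasing sequence $(\nu_i:i<\cf\nu)$ in $\Omega$ with limit $\nu$ and $\nu_0>\max(|A|,\cf\nu)$. Let $\theta_i$ be the successor of $\nu_i$ in $\Omega$. List $M$ in type $\nu$, and list each $E_{\theta_i}$ in type at most $\nu_i$.

We build a continuous increasing chain of sets $M_i$ of size $\nu_i$ between $A$ and $M$. For non-limit $i$, choose $M_i$ good and containing the first $\nu_i$ elements of $M$. Require also, for every $k<\cf\nu$, that $M_i$ be a union of $\theta_k$-blocks and contain the first $\nu_i$ elements of $E_{\theta_k}$. These additional requirements make $M_k=\bigcup_{i<k}M_i$ good at each limit $k$. Apply the induction hypothesis to $M_0\setminus A$ and to all the sets $M_{i+1}\setminus M_i$. They partition $M\setminus A$, so the claim is proved.

Finally, take a good set $A$ of size $\tau$. The $\tau$-scaffold links $I\cap A$ in $F\cap A$, and the claim links $I\setminus A$ in $F\setminus A$.
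\end{proof}

It remains to cut an arbitrary digraph into pieces to which Propositions 12 and 13 apply.

\begin{theorem} Every rooted digraph $D$ has a large edge-flame $F$. Moreover, for each $w\ne r$, a single linkage from $r$ to $w$ in $F$ covers $\inn_F(w)$ and is orthogonal in $D$ to some set.
\end{theorem}

\begin{proof} Deleting loops and subdividing every edge does not affect the problem, so assume that $D$ has no loops or parallel edges. The {\sl level} of $v\ne r$ is $\max(\lambda_D(v),\omega)$. We construct a growing set $N$ of {\sl finished} vertices and a shrinking subdigraph $L$. Edges entering a vertex are deleted only when that vertex is finished. Between stages, each $v\in N$ will satisfy the following conditions.
\begin{enumerate}
\item[(A)] Some $v$-bubble of $L$ contains the tails of the deleted edges entering $v$, and has a drain whose edges have their heads in $N$.
\item[(B)] Some linkage to $v$ in $L$, whose edges have their heads in $N$, covers $\inn_L(v)$. Its size is at most the level of $v$, and its paths start at $r$ or at vertices of higher level.
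\end{enumerate}
These conditions survive later stages and limits. By (A) and Lemma 4(c), $\lambda_L=\lambda_D$.

To carry out a stage, take an unfinished vertex $v_0$ of least level $\kappa$. All vertices finished earlier have level at most $\kappa$. Let $L'$ be the current digraph with $r$ and all vertices of level above $\kappa$ contracted to the root. A set entered by at most $\kappa$ edges of $L$, and not containing $r$, contains no vertex of higher level. So $\lambda_{L'}\le\kappa$ everywhere, with equality at unfinished vertices if $\kappa>\omega$.

The stage has $\omega$ steps. Each step starts with a union $K$ of at most $\kappa$ paths from $r$ in $L'$, with at most one edge entering each unfinished vertex. At first $K=\emptyset$.

Call a pair $(u,z)$ {\sl heavy} if $L'$ has $\kappa^+$ internally disjoint paths from $u$ to $z$; then $u\ne r$. Choose a set $M$ of at most $\kappa$ vertices that contains $r$, $v_0$, and the vertices of $K$. By closing up, arrange that for each non-heavy pair in $M$, it contains the vertices of a maximal family of internally disjoint paths joining that pair. Thus a path with ends in $M$ and non-empty interior outside $M$ joins a heavy pair.

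Let $G$ be the digraph induced by $L'$ on $M$, with $\kappa$ new parallel edges added for each heavy pair in $M$. Let $H$ be the set of unfinished vertices in $M-r$. The digraph $G$ has at most $\kappa$ edges. If $\kappa>\omega$, then $\lambda_G=\kappa$ on $H$, since segments of paths outside $M$ can be replaced by new edges.

Take $G_0$ from Lemma 6. If $w\in H$ and $\lambda_G(w)$ is finite, then $|\inn_{G_0}(w)|=\lambda_G(w)$, so by Lemma 4(c) the edges entering $w$ are linkable in every justified subdigraph of $G_0$. Apply Proposition 12 or 13 to $G_0$, the remaining vertices of $H$, and $K$. By Lemma 6(b), we get $F^*\supseteq K$, justified in $G$ and omitting only edges that enter $H$, in which $\inn_{F^*}(w)$ is linkable for all $w\in H$.

Assign to the new edges paths of $L'$ with the same ends, whose interiors are non-empty, pairwise disjoint, and outside $M$. From $L$ delete every edge entering $H$, except the edges of $F^*$ and the last edges of the paths assigned to new edges of $F^*$. Declare $H$ finished.

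Let $w\in H$, and let $B$ be the largest $w$-bubble of $F^*$. By Lemma 4, some linkage in $F^*$ covers $\inn_{F^*}(w)$ and is orthogonal to $B$ in $G$. Replacing its new edges by their assigned paths gives a linkage $P_w$ that covers all the surviving edges entering $w$.

No new edge enters $B$. Otherwise $\kappa$ parallel edges of $F^*$ would enter $B$ from some $u\ne r$. The at most $\kappa$ edges entering $u$ from outside $B$ could be continued along distinct ones, and $B+u$ would be a bubble.

Let $B^+$ consist of $B$ and the vertices that, before the deletions, reached $B$ by a path of $L'$ having only its last vertex in $M$. By the choice of $M$, the edges then entering $B^+$ were exactly those of $\inn_G(B)$. So the final segments of $P_w$ drain $B^+$, and $B^+$ contains the tails of the deleted edges entering $w$. In particular, the current digraph is still justified in $D$.

For the next step, let $K$ be the union of the linkages $P_w$. It has at most one edge entering each unfinished vertex, since the assigned paths have disjoint interiors. That step preserves $K$ and finishes the heads of all its edges. After $\omega$ steps, therefore, (A) and (B) hold again, and $v_0$ is finished.

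Let $F$ be the digraph obtained when every vertex other than $r$ is finished. By (A) and Lemma 4(c), $F$ is large and $\lambda_F=\lambda_D$. Let $v$ have level $\kappa$. The linkage in (B) has at most $\kappa$ edges, and each of its starting vertices other than $r$ is reached in $F$ by more than $\kappa$ edge-disjoint paths from $r$. So we may extend its paths back to $r$ one at a time, avoiding all edges already used. The extensions avoid $v$, because all edges entering $v$ are used. Hence $F$ is an edge-flame, and Lemma 4 gives the last assertion.
\end{proof}

This settles \cite[Question 4.4]{Joo}. We do not know whether every edge-flame in a rooted digraph extends to a large one, which would be the edge analogue of the theorem of \cite{EGJ}. Our construction can prescribe only a small set of edges at each vertex.

\begin{thebibliography}{99}

\bibitem{AB} R. Aharoni and E. Berger, Menger's theorem for infinite graphs, {\it Invent. Math.} {\bf 176} (2009), 1--62.

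\bibitem{ANS} R. Aharoni, C. St.\,J. A. Nash-Williams, and S. Shelah, A general criterion for the existence of transversals, {\it Proc. London Math. Soc.} (3) {\bf 47} (1983), 43--68.

\bibitem{EGJ} J. Erde, J. P. Gollin, and A. Jo\'o, Enlarging vertex-flames in countable digraphs, arXiv:2003.06178.

\bibitem{Far} J. D. Farley, A question of Bj\"orner from 1981: Infinite geometric lattices of finite rank have matchings, {\it Australas. J. Combin.} {\bf 82} (2022), 228--236. Numbering as in arXiv:2004.11972.

\bibitem{GJ} F. Gut and A. Jo\'o, Large vertex-flames in uncountable digraphs, arXiv:2107.12935.

\bibitem{JJ} Z. Jank\'o and A. Jo\'o, Well-order a flame, arXiv:2602.01184.

\bibitem{Joo} A. Jo\'o, Vertex-flames in countable rooted digraphs preserving an Erd\H{o}s--Menger separation for each vertex, {\it Combinatorica} {\bf 39} (2019), 1317--1333. Numbering as in arXiv:1710.03931.

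\bibitem{JT} A. Jo\'o and Q. Tao, Large flames in rooted acyclic digraphs without backward-infinite paths, arXiv:2511.22140.

\bibitem{Lov} L. Lov\'asz, Connectivity in digraphs, {\it J. Combin. Theory Ser. B} {\bf 15} (1973), 174--177.

\bibitem{Pym} J. S. Pym, The linking of sets in graphs, {\it J. London Math. Soc.} {\bf 44} (1969), 542--550.

\bibitem{She} S. Shelah, A compactness theorem for singular cardinals, free algebras, Whitehead problem and transversals, {\it Israel J. Math.} {\bf 21} (1975), 319--349.

\end{thebibliography}

\end{document}
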